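\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tO}{\tilde O}
\newcommand{\cC}{\mathcal C}
\newcommand{\om}{\omega}

\title{Dense regular graphs have no Hamiltonian decomposition\\ or very many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $H(\Gamma)$ for the number of partitions of the edges of a graph $\Gamma$ into Hamilton cycles. Glebov, Luria and Sudakov conjectured that $H(\Gamma)=((1+o(1))r/e^2)^{rn/2}$ when $\Gamma$ has $n$ vertices and is regular of even degree $r\ge cn$, with $c>1/2$. We prove that this formula needs neither a degree above $n/2$ nor any expansion: for $r\ge100n/\log\log n$, it holds for every $r$-regular graph with at least one decomposition. The restriction on $r$ cannot be dropped. For every even $r\ge4$ we construct arbitrarily large $r$-regular graphs for which $H(\Gamma)$ is positive but bounded by a function of $r$. They violate the formula as soon as $r=o(\sqrt n)$.
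\end{abstract}

\section{Introduction}

A \emph{Hamiltonian decomposition} of a graph $\Gamma$ splits its edges into Hamilton cycles, that is, cycles that visit all the vertices. Only regular graphs of even degree can have one. The subject began with Walecki's decomposition of the complete graphs of odd order (see \cite{Al}). K\"uhn and Osthus \cite{KO13,KO14} decomposed all large robust expanders of even, linear degree. Building on this, Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} decomposed all large $n$-vertex regular graphs of even degree $r\ge\lfloor n/2\rfloor$. Below that degree the existence of a decomposition depends on the small cuts of the graph.

Glebov, Luria and Sudakov \cite{GLS} studied the number $H(\Gamma)$ of Hamiltonian decompositions. From Br\'egman's inequality \cite{Br} they obtained an upper bound.

\begin{proposition}[\cite{GLS}]\label{upper}
If $\Gamma$ is $r$-regular on $n$ vertices and $r\to\infty$, then $H(\Gamma)\le((1+o(1))r/e^2)^{rn/2}$.
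\end{proposition}

For even $r\ge cn$ with $c>1/2$ they proved $H(\Gamma)=r^{(1+o(1))rn/2}$. They conjectured that Proposition~\ref{upper} is sharp in this range, and asked what happens down to $r=\lfloor n/2\rfloor$ and in other families of graphs. Ferber, Long and Sudakov \cite{FLS} proved an analogue of their theorem for oriented graphs. Ferber, Jain and Sudakov \cite{FJS} obtained the sharp constant $e^{-2}$ for $1$-factorizations when $c>1/2$.

All these results count under a hypothesis that guarantees existence. One can instead assume only that a decomposition exists, and ask how many there must be. Thomason \cite{Th} showed by a parity argument that a $2k$-regular graph with one decomposition has at least $3^{k-1}(k-1)!$ of them. Our main result is that, in a dense graph, a single decomposition forces the largest possible count.

\begin{theorem}\label{main}
Let $\Gamma$ be an $r$-regular graph on $n$ vertices with $r\ge100n/\log\log n$. Then either $H(\Gamma)=0$ or
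\[
H(\Gamma)=\left((1+o(1))\frac r{e^2}\right)^{rn/2}.
\]
\end{theorem}

Thus every existence theorem for dense graphs is also a sharp counting theorem. Combining Theorem~\ref{main} with \cite{CKLOT} proves the conjecture of \cite{GLS} for all even $r\ge\lfloor n/2\rfloor$. The theorem applies equally to graphs that are bipartite, or nearly bipartite, or held together by only $r$ edges.

In sparse graphs the picture is completely different. Thomason's bound does not grow with $n$, and we show that no general lower bound can.

\begin{theorem}\label{rigid}
There is a constant $C$ such that for every even $r\ge4$ and every even $n\ge Cr^2$, some $r$-regular graph $\Gamma$ on $n$ vertices satisfies $1\le H(\Gamma)\le r^{Cr^3}$.
\end{theorem}

For $r=o(\sqrt n)$ these graphs have only $r^{o(rn)}$ decompositions. We do not settle the range between $\sqrt n$ and $n/\log\log n$.

\subsection{Outline of the Proof}

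We remember a small part of the given decomposition and rebuild all the rest. The following definitions describe what must be remembered.

A \emph{cell structure} is a partition $V=V_0\cup V_1\cup\dots\cup V_m$ in which each \emph{cell} $V_i$, $i\ge1$, is either \emph{plain} or \emph{split} into two \emph{sides}. A plain cell is its own only side. The \emph{pairs} are $(V_i,V_i)$ for a plain cell, and $(A,B)$ and $(B,A)$ for a split cell with sides $A,B$. An edge or arc is \emph{internal} if it goes from $A$ to $B$ for some pair $(A,B)$, and \emph{exceptional} otherwise.

For a digraph $D$, let $D(A,B)$ be the bipartite graph between disjoint copies of $A$ and $B$ formed by the arcs from $A$ to $B$. Here an undirected edge counts as two opposite arcs. We call $D$ \emph{$\beta$-cohesive} if, for every pair $(A,B)$, every partition of the vertices of $D(A,B)$ into two parts of size at least $n/\log^6n$ is crossed by at least $\beta n^2$ edges.

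A \emph{frame} is a family of vertex-disjoint directed paths, made of exceptional edges, with three properties.
\begin{itemize}
\item[(F1)] Every vertex of $V_0$ is an interior vertex of a path.
\item[(F2)] For every pair $(A,B)$, there are as many vertices of $A$ with no outgoing arc as there are vertices of $B$ with no incoming arc.
\item[(F3)] The paths \emph{connect the cells}: the graph on $\{V_1,\dots,V_m\}$ in which each path joins the cells containing its two ends is connected.
\end{itemize}
If a directed Hamilton cycle has an internal edge in every cell, then its exceptional edges form a frame. The heart of the paper is a converse for whole decompositions. Throughout, $\om=\om(n)$ is a parameter with
\[
e^{\sqrt{\log n}}\le\om\le n^{1/10000}.
\]

\begin{theorem}\label{extend}
Let $n$ be large and $k\ge n/\log^4n$. Let $\Gamma$ be a $2k$-regular graph on $n$ vertices with a cell structure whose internal edges form a $(3/\om)$-cohesive graph. Suppose that each vertex outside $V_0$ meets at most $\om^{-300}n$ exceptional edges, and that the exceptional edges are partitioned into $k$ frames with at most $\om^{-300}n$ edges each. Then $\Gamma$ has a Hamiltonian decomposition in which each cycle contains one of the frames.
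\end{theorem}

Each frame is grown into a Hamilton cycle, which we think of as a colour class. Most colours are completed while the uncoloured graph is still dense. The remaining ones are completed inside a layered digraph. We thin this digraph out until so few colours are left that their frames avoid the layers, and then K\"onig's theorem finishes the colouring. These late colours are at first only $2$-factors. We merge their cycles by small switches, planted at the start, each of which leaves the other colour involved Hamiltonian.

To deduce Theorem~\ref{main}, we find a suitable cell structure and choose all but a $\log^{-3}n$ fraction of the cycles almost freely. Theorem~\ref{extend} then decomposes what is left. Stopping so late is what gives the sharp constant.

Several ingredients have precedents. Counting by permanents and then repairing factors with few cycles comes from \cite{FKS,GLS}. Cells are a quantitative form of the robust components of \cite{KLOS}, and frames resemble the exceptional systems of \cite{CKLOT}. Layered absorbers, $4$-cycle switches and merging cycles through a dense pair all appear in \cite{KO13}, and iterated approximate decompositions appear in \cite{KKO}. Our switches act like the Hamilton routers in \cite{Mu}, which also has a spectral counterpart of Lemma~\ref{sample}. The construction for Theorem~\ref{rigid} is inspired by frozen regions in dimer models \cite{CKP}.

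We do not use the regularity lemma or the decomposition theorems quoted above. Besides classical facts about matchings and permanents, we need two results. An $s$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau s\le|S|\le(1-\tau)s$, at least $|S|+\nu s$ vertices have at least $\nu s$ inneighbours in $S$.

\begin{theorem}[Lo and Patel \cite{LP}]\label{LP}
Let $4(\log^2s/s)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. Every $s$-vertex robust $(\nu,\tau)$-outexpander with all in- and outdegrees at least $\gamma s$ is Hamiltonian.
\end{theorem}

\begin{theorem}[Alon, see {\cite[Section 5.5]{AS}}]\label{dla}
A digraph with all in- and outdegrees at most $d$ can be decomposed into $d+O(d^{3/4}\log^{1/2}d)$ directed linear forests, that is, unions of vertex-disjoint directed paths.
\end{theorem}

We assume that $n$ is large and omit inessential rounding. The notation $\tO$ hides fixed powers of $\log n$, which are $\om^{o(1)}$. When we assert a property of a random choice without comment, it follows from Chernoff's bound (binomial or hypergeometric) and a union bound. We also use the fact that a balanced bipartite graph has a perfect matching if each vertex is adjacent to at least half of the opposite part.

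\section{Proof of Theorem~\ref{extend}}

Every vertex has an \emph{out-slot} and an \emph{in-slot}. An arc uses the out-slot of its tail and the in-slot of its head. A \emph{colour} is a set of arcs that uses each slot at most once. A slot that it does not use is \emph{free} in that colour, and the colour \emph{touches} the ends of its arcs. Note that (F2) is preserved when internal arcs are added to a colour. Put
\[
g=\om^{-2},\qquad\theta=\om^{-6},\qquad\kappa=\om^{-13},\qquad\psi=\om^{-200}.
\]

\subsection{Linking paths}

For $d\ge n/\log^5n$, a \emph{$d$-host} is a $(1/\om)$-cohesive digraph $D$ of internal arcs in which every vertex outside $V_0$ has in- and outdegree $d\pm\tO(\om^{-3}n)$. Then $|A|=(1\pm\tO(\om^{-3}))|B|$ for every pair $(A,B)$. The \emph{test sets} of $D$ are the sides and all sets $N^\pm(x)\cap N^\pm(y)$, where the signs are arbitrary and $x=y$ is allowed. A set $X\subseteq V\setminus V_0$ is \emph{$\mu$-typical} if
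\[
|X\cap T|=\mu|T|\pm\tO(\om^{-3}\mu n)\quad\text{for every test set }T.
\]
We always have $\mu\ge\om^{-100}$. The next lemma, proved in the Appendix, says that typical sets inherit expansion. We write $e_D(S,T)$ for the number of arcs from $S$ to $T$.

\begin{lemma}\label{sample}
Let $X,Y$ be $\mu$-typical in a $d$-host $D$, and let $(A,B)$ be a pair. If $S\subseteq X\cap A$ and $T\subseteq Y\cap B$ have size at most $\frac23\mu|A|$, then $e_D(S,T)\le(1-g)\mu d\max(|S|,|T|)$.
\end{lemma}

Given $\mu$-typical sets $X,Y$, we call $H\subseteq D$ \emph{$d'$-good} if, for every pair $(A,B)$, the graph $H(X\cap A,Y\cap B)$ has minimum degree at least $(1-g/4)d'$ and
\begin{equation}\label{good}
e_H(S,T)\le(1-g/2)d'\max(|S|,|T|)
\end{equation}
for all $S,T$ as in Lemma~\ref{sample}. In particular, $H$ is $\mu d$-good if it omits only $\tO(\om^{-3}\mu n)$ arcs of $D$ at each vertex.

\begin{lemma}\label{link}
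Let $X,Y$ be $\mu$-typical and let $H$ be $d'$-good.
\begin{itemize}
\item[(a)] If $(A,B)$ is a pair and $|X\cap A|=|Y\cap B|$, then $H(X\cap A,Y\cap B)$ has a perfect matching.
\item[(b)] Suppose that $X=Y$, and that $x\ne y$ lie in the same cell. If, in $H$, the vertex $x$ has an outneighbour in $X$ and $y$ has an inneighbour in $X$, then $H$ has a directed path from $x$ to $y$ of length at most $\om^3$ with interior in $X$.
\item[(c)] Suppose that $X$ and $Y$ are the sets of last and of first vertices of a family of vertex-disjoint directed paths, whose arcs need not lie in $D$. Suppose that these paths connect the cells, that each cell contains a one-vertex path, that $|X\cap A|=|Y\cap B|$ for every pair, and that $d'\ge\om^{-100}\mu n$. Then the paths can be joined into a single directed cycle by arcs of $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Both $X\cap A$ and $Y\cap B$ have size $(1+o(1))\mu|A|$. Let $S$ be a subset of one of them with $|S|\le0.6\mu|A|$, and let $T$ be its neighbourhood in the other. Either $|T|>\frac23\mu|A|$, or \eqref{good} gives $(1-g/4)|S|\le(1-g/2)\max(|S|,|T|)$. In both cases $|T|\ge(1+g/4)|S|$.

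Hall's condition only has to be checked for subsets of either part up to half its size, rounded up. This proves (a). For (b), after any number of steps between $\om^3/3$ and $\om^3/2$, the walks from $x$ reach more than half of the vertices of $X$ in the appropriate side. The same holds backwards from $y$. With a suitable choice of parity these two sets meet, and the resulting walk contains the required path.

For (c), fix a pair and write $X'=X\cap A$, $Y'=Y\cap B$ and $s=|X'|\ge n^{0.98}$. Identify $X'$ with $Y'$ by an arbitrary bijection and discard loops. We claim that $H(X',Y')$ becomes a Hamiltonian digraph. Put $\gamma=d'/2s$, $\tau=\gamma/16$ and $\nu=g\gamma\tau/10\ge\om^{-203}$. By Theorem~\ref{LP} it suffices to verify robust outexpansion.

Suppose it fails for $S\subseteq X'$. Then there is $T\subseteq Y'$ with $|T|<|S|+\nu s$ and $e_H(S,Y'\setminus T)\le2\nu s^2$. If $|S|\le s/2$, then
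\[
(1-g/4)d'|S|-2\nu s^2\le e_H(S,T)\le(1-g/2)d'(|S|+\nu s).
\]
If $|S|>s/2$, put $S'=X'\setminus S$ and take $T'\subseteq Y'\setminus T$ with $|S'|-\nu s\le|T'|\le|S'|$. Then
\[
(1-g/4)d'|T'|-2\nu s^2\le e_H(S',T')\le(1-g/2)d'|S'|.
\]
Since $d'\le2s$, either case gives $gd'\tau s/4\le4\nu s^2$, contrary to the choice of $\nu$. This proves the claim.

Now join the given paths into disjoint cycles by choosing, for each pair, an arbitrary bijection from $X'$ to $Y'$ as a set of provisional links. Go through the pairs in turn. Removing the links of the current pair breaks the cycles containing them into paths from $Y'$ to $X'$. By the claim, arcs of $H$ join all these paths into one cycle. Vertices that shared a cycle still do. So at the end, for each pair, all paths ending in $A$ or starting in $B$ lie on one cycle. The one-vertex paths show that this is the same cycle for the two pairs of a split cell. As the paths connect the cells, there is only one cycle.
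\end{proof}

\subsection{Completing many colours}

Let $D$ be a $k$-host. Let $U,U'$ be $\mu$-typical sets that are equal or disjoint, where $\mu\ge\om^{-30}$. In this subsection \emph{slot} means an out-slot of $U$ or an in-slot of $U'$, and a vertex is \emph{busy} in a colour that uses such a slot at that vertex.

\begin{lemma}\label{fill}
Let $G\subseteq D$ be a set of uncoloured arcs from $U$ to $U'$, let $\cC$ be a set of colours, and let $\ell\ge\om^{60}$. Suppose that $Q=|\cC|+\ell$ satisfies $Q\ge\om\ell$ and $Q=(1\pm\tO(\kappa))\mu k$, and that:
\begin{itemize}
\item[(i)] each colour has $\tO(\kappa\mu n)$ busy vertices, and each vertex is busy in $\tO(\kappa Q)$ colours;
\item[(ii)] for each pair $(A,B)$, each colour has as many free out-slots in $U\cap A$ as free in-slots in $U'\cap B$;
\item[(iii)] the degree of each slot in $G$ exceeds the number of colours in which it is free by $(1\pm\tO(\kappa))\ell$.
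\end{itemize}
Then some arcs of $G$ can be distributed among the colours so that every colour uses every slot.

Suppose moreover that $U=U'$, that $\ell\ge\om^{-60}n$, and that each colour consists of disjoint paths which connect the cells and have all vertices outside $U$ as interior vertices. Then every colour can be made a Hamilton cycle.
\end{lemma}

\begin{proof}
Put $\xi=\om^{-3}$. Choose $Q=Q_1>\dots>Q_{J+1}=\ell$ with all ratios $Q_j/Q_{j+1}$ between $\om/2$ and $2\om^2$. Split $\cC$ at random into groups $\cC_j$ of sizes $q_j=Q_j-Q_{j+1}$. Each vertex is then busy in $\tO(\kappa Q_j)$ colours of $\cC_j$.

Choose nested random sets $G\supseteq R_1\supseteq\dots\supseteq R_J\supseteq R_{J+1}=\emptyset$, treating the arcs independently, so that an arc lies in $R_j$ with probability $(Q_{j+1}-\xi Q_j)/Q$ for $j\le J$. Let $p_j$ be the probability that it lies in $R'_j=R_j\setminus R_{j+1}$, and put $d_j=p_jQ\ge Q_{j+1}/2$. We may assume the following.
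\begin{itemize}
\item Every slot has degree $Q_{j+1}-\xi Q_j\pm\tO(\kappa Q_j)$ in $R_j$.
\item For each colour, every slot has at least $(1-\tO(\kappa))d_j$ arcs of $R'_j$ whose other end is not busy.
\item For all $S\subseteq U$ and $T\subseteq U'$, with $\sigma=\max(|S|,|T|)$,
\begin{equation}\label{sparse}
e_{R_j'}(S,T)\le p_je_D(S,T)+\om^{-3}\theta d_j\sigma.
\end{equation}
\end{itemize}
Indeed, \eqref{sparse} fails with probability $\exp(-\Omega(\om^{-18}d_j\sigma))$, and there are only $n^{O(\sigma)}$ choices of $S,T$.

In phase $j$ we complete the colours of $\cC_j$ without using $R_{j+1}$. At its start, by (iii), the uncoloured arcs of $G\setminus R_j$ have degree $q_j+\xi Q_j\pm\tO(\kappa Q_j)$ at every slot. By Theorem~\ref{dla} they split into $q_j+\xi Q_j\pm\tO(\kappa Q_j)$ directed linear forests. So every slot is missed by $\tO(\kappa Q_j)$ forests. Keep the $q_j$ largest forests. At least $\xi Q_j/2$ forests were discarded, so each one that we keep misses $\tO(\kappa\mu n/\xi)$ slots.

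Assign the forests to the colours of $\cC_j$ by a random bijection, and delete from each forest the arcs that meet a busy vertex of its colour. Each forest still misses only $\tO(\om^{-10}\mu n)$ slots. By (i) and Azuma's inequality for random permutations, we may assume that each slot is still missed by only $\tO(\kappa Q_j)$ forests. Then delete every remaining arc independently with probability $\theta$. With high probability each slot is now missed by $O(\theta Q_j)$ forests.

Take the colours of $\cC_j$ in turn. Add to the current colour what remains of its forest, and let $X$ and $Y$ be the sets of vertices with a free out-slot and a free in-slot. These sets are $\theta\mu$-typical, because $\om^{-10}<\om^{-3}\theta$. Let $H$ consist of the uncoloured arcs of $R_j'$. Earlier colours have used only $O(\theta Q_j)=O(\om^{-4}d_j)$ arcs of $R_j'$ at each slot. Moreover, $H$ does not depend on the random deletions for the current colour, and these leave each slot of a non-busy vertex free with probability at least $\theta$. Hence, with probability $1-O(n^{-10})$, the minimum degree of $H$ between $X$ and $Y$ is at least $(1-g/4)\theta d_j$. By Lemma~\ref{sample} and \eqref{sparse}, the digraph $H$ is $\theta d_j$-good. By (ii) and Lemma~\ref{link}(a), arcs of $H$ fill all the free slots.

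Under the additional hypotheses the forest avoids the original paths of the colour, so together they form disjoint paths that connect the cells. With probability $1-O(n^{-10})$ the random deletions isolate a vertex in each cell. We then use Lemma~\ref{link}(c) in place of (a).
\end{proof}

\subsection{The decomposition}

We now prove Theorem~\ref{extend}. There are $k$ colours, each initially equal to its frame.

\medskip\noindent{\bf Step 1: orienting.}
Orient the internal edges at random. The outdegree that we want at a vertex is the number of frames in which its out-slot is free. By (F2), in each cell these numbers add up to the number of internal edges. The actual outdegrees differ from them by $\tO(\om^{-300}n)$. Pair off units of surplus with units of deficit inside each cell, and correct each such pair by reversing a directed path.

We find these $\tO(\om^{-300}n^2)$ paths one at a time by Lemma~\ref{link}(b) with $\mu=1$. Here $H$ consists of the arcs not yet reversed, and $X$ consists of the vertices of the cells that have been interior to fewer than $\om^{-290}n$ paths. This excludes only $\tO(\om^{-7}n)$ vertices, and $O(\om^{-290}n)$ arcs are reversed at each vertex.

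The internal arcs now form a $k$-host $D$ with all degrees $k\pm\psi n$. As $D$ is so close to a random orientation, it also satisfies
\begin{equation}\label{codeg}
|N^\pm(x)\cap N^\pm(y)|\ge\tfrac14|N(x)\cap N(y)|-\psi n
\end{equation}
for all signs and all $x\ne y$, where $N$ refers to the internal edges. From now on,
\begin{equation}\label{exact}
\text{the number of uncoloured arcs at a slot equals the number of colours in which it is free.}
\end{equation}

\medskip\noindent{\bf Step 2: the layers.}
Put $\lambda=\om^{-21}$ and $\ell=\om^{-60}n$, and choose $t$ so that $\zeta=1-(t+1)\lambda$ lies in $[\om^{-14},2\om^{-14}]$. Call $\lambda k+\ell$ of the colours \emph{late} and the others \emph{early}. Call $\delta=\om^{60}$ of the late colours \emph{final}.

Choose disjoint \emph{layers} $L_0,\dots,L_t$ at random among the vertices of the cells that no final frame touches. In each cell, every layer takes exactly $\lfloor\lambda|A|\rfloor$ vertices from each side, where $A$ is one fixed side of the cell. Let $Z$ consist of the remaining vertices of the cells, and put $I=L_1\cup\dots\cup L_{t-1}$. For every test set $T$ we have
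\[
|L_j\cap T|=\lambda|T|\pm\om^{-100}n,\quad |Z\cap T|=\zeta|T|\pm\om^{-100}n,\quad |I\cap T|=(t-1)\lambda|T|\pm3\om^{-100}n.
\]
The \emph{pool} consists of all arcs of $D$ from $L_j$ to $L_{j+1}$, for $0\le j<t$. The \emph{pool slots} are the slots of $I$, the out-slots of $L_0$ and the in-slots of $L_t$. Each of them has degree $\lambda k\pm\tO(\om^{-100}n)$ in the pool. We do not use the pool before Step 6.

\medskip\noindent{\bf Step 3: planting the late colours.}
For a final colour $a$ put $Y_a=\emptyset$. For any other late colour, let $Y_a$ have exactly $\psi n$ vertices in each layer of each side. It contains all layer vertices touched by the frame of $a$, and is otherwise random. Every vertex lies in $\tO(\psi n)$ of these sets. Give each late colour its own early colour as a \emph{partner}.

We treat the late colours one at a time, using uncoloured arcs outside the pool. Each treatment colours at most four arcs at a vertex. So only $\tO(\lambda n)$ arcs at any vertex are ever unavailable, which is less than $\om^{-3}\zeta n$.

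A \emph{switch} consists of five vertices $u,v,u',v',w$, the arcs $uu'$ and $vv'$, and the directed path $uv'wu'v$. For every $x\in L_t\setminus Y_a$ we find a switch inside $Z$, in the cell of $x$. These switches are vertex-disjoint from each other and from the frames of $a$ and its partner. To find one, take $\lceil n/k\rceil$ unused vertices of $Z$ in one side. By inclusion--exclusion, two of them, $u'$ and $v'$, have at least $k^2/2n$ common internal neighbours. By \eqref{codeg} and Step 2, there are then $\Omega(\zeta k^2/n)$ choices in $Z$ for each of $u,v,w$, far more than are excluded. Give the arcs $e_x=uu'$ and $f_x=vv'$ to $a$, and give the path $uv'wu'v$ to the partner.

Next apply Lemma~\ref{link}(b) repeatedly, with $X$ the set of vertices of $Z$ not yet touched by $a$. In each cell, join all the arcs $e_x$ into one directed path, the \emph{spine} of that cell. Also join each $x$ to the tail of $f_x$. This uses $\tO(\om^3\lambda n)$ vertices, so $X$ remains $\zeta$-typical. Then add a perfect matching of \emph{virtual} arcs from $L_0\setminus Y_a$ to $L_t\setminus Y_a$, each going from $A$ to $B$ for some pair $(A,B)$.

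Regard the untouched vertices of $Z\cup Y_a$ as one-vertex paths. We now have disjoint paths covering exactly $V\setminus(I\setminus Y_a)$, whose first vertices and last vertices form $\zeta$-typical sets. They connect the cells by (F3). They meet the size condition of Lemma~\ref{link}(c) by (F2), since $I\setminus Y_a$ has equally many vertices in the two sides of a split cell. So we can join them into a cycle $C^*_a$.

Delete the virtual arcs. Colour $a$ now consists of \emph{strands}, which are paths from $L_t\setminus Y_a$ to $L_0\setminus Y_a$. Its free slots are exactly the pool slots at vertices outside $Y_a$. The strand starting at $x$ contains $f_x$.

\medskip\noindent{\bf Step 4: filling the early colours outside $I$.}
Put $Z'=Z\cup L_0\cup L_t$, so $|Z'|=O(\zeta n)$. Greedily give each uncoloured arc inside $Z'$ an early colour that touches neither of its ends. This is possible because each vertex is touched by only $O(\zeta n)$ early colours.

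Consider a slot of $Z'$. By \eqref{exact}, its uncoloured arcs outside the pool outnumber the early colours in which it is free by $\ell\pm\tO(\om^{-100}n)$ if it is a pool slot, and by $0$ otherwise. \emph{Set aside} exactly this many of them, chosen at random. Also set aside each uncoloured arc inside $I$ that is not in the pool, independently with probability $\kappa\ell/n$. Then each slot of $I$ has $\tO(\kappa\ell)$ arcs set aside. In addition:
\begin{equation}\label{many}
\text{for each pair $(A,B)$, at least $100\ell$ arcs from $L_i\cap A$ to $L_j\cap B$ are set aside}
\end{equation}
whenever $i<t$, $j>0$, $j\ne i+1$ and $(i,j)\ne(0,t)$. Indeed, the expected number is $\Omega(\kappa\lambda^2\ell k^2/n)$.

Go through the slots of $Z'$. At each one, match the remaining arcs outside the pool with the early colours in which the slot is free, so that the other end of each arc, which lies in $I$, is untouched by its new colour. There are equally many arcs and colours, at least $k/2$ of each. Each arc conflicts with $O(\zeta n)$ colours and each colour with $O(\zeta n)$ arcs, so the matching exists.

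Every arc coloured in this step had an untouched end. So each early colour still consists of disjoint paths that connect the cells. All vertices outside $I$ are now interior to these paths.

\medskip\noindent{\bf Step 5: completing the early colours.}
Apply Lemma~\ref{fill} to the early colours with $U=U'=I$. Let $G$ consist of the uncoloured arcs that are neither in the pool nor set aside. Here $Q=k-\lambda k$. Condition (i) holds as $\zeta\le\kappa$, and (ii) follows from (F2). A slot of $I$ is free in $\lambda k+\ell-\tO(\psi n)$ late colours, so \eqref{exact} gives (iii). All the early colours become Hamilton cycles.

\medskip\noindent{\bf Step 6: covering the leftover.}
Call an uncoloured arc outside the pool \emph{leftover}. By \eqref{exact}, leftover arcs occur only at pool slots, and each slot has at most $2\ell$ of them.

For a pair $(A,B)$ and $0\le j<t$, group the out-slots of $L_j\cap A$ and the in-slots of $L_{j+1}\cap B$ into a \emph{node}. A set of arcs is \emph{balanced} if it uses as many out-slots as in-slots of every node. Every pool arc is balanced, and so is every late colour. By \eqref{exact}, the set of leftover arcs is balanced too.

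Regard a leftover arc as going from the node of its out-slot to the node of its in-slot, and call this ordered pair of nodes its \emph{type}. We obtain an Eulerian multidigraph, which we decompose into directed cycles. Each cycle has length at most $t$ and yields a balanced \emph{bundle} of arcs.

We can make the arcs within each bundle vertex-disjoint by redistributing the arcs of one type at a time. A bundle has at most two vertices in each layer, so it conflicts with at most $16\ell$ arcs of the current type. An arc conflicts with at most $8\ell$ bundles. By \eqref{many}, every type that occurs has at least $100\ell$ arcs, so a conflict-free redistribution exists.

Give each bundle to a late colour $a$ that is not final. We require that the bundle avoids $Y_a$ and the vertices of the earlier bundles of $a$, and that $a$ has so far received at most $5\ell n/(\lambda k)$ leftover arcs. The first requirement excludes $O(t\ell)=o(\lambda k)$ colours and the second at most $0.4\lambda k$, so a colour is available. Each colour receives $\tO(\om^{-39}n)$ arcs.

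Finally, extend each leftover arc whose head lies in $I$, in its own colour $a$, by a path of uncoloured pool arcs that ends in $L_t$. Choose these paths greedily, avoiding $Y_a$, the other leftover arcs and extensions of $a$, and all vertices that already lie on $\om^{-38}n$ extensions. The last condition excludes at most $2\om^{-22}n$ vertices of a layer. Thus at each step only $o(\lambda k)$ of the roughly $\lambda k$ choices are forbidden.

\medskip\noindent{\bf Step 7: using up the pool.}
All uncoloured arcs now lie in the pool, and every late colour is balanced. For each $j<t$, apply Lemma~\ref{fill} to the late colours that are not final, with $U=L_j$, $U'=L_{j+1}$, $\mu=\lambda$, and $\delta$ in place of $\ell$. Condition (i) holds because $\om^{-38}<\kappa\lambda$. Condition (iii) follows from \eqref{exact}, because every pool slot is free in all the final colours.

The arcs still uncoloured between $L_j$ and $L_{j+1}$ form a $\delta$-regular bipartite graph. By K\"onig's theorem it splits into perfect matchings, and we give one to each final colour. Every colour is now a $2$-factor.

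\medskip\noindent{\bf Step 8: switching.}
Let $a$ be a late colour. Each of its cycles contains a strand. Indeed, the pool has no directed cycle, and every leftover arc leads on to $L_t$.

Go through the switches of $a$. If $e_x=uu'$ and $f_x=vv'$ currently lie on different cycles, replace them by the edges $uv'$ and $vu'$. This merges the two cycles. At the same time, replace the path $uv'wu'v$ of the partner by $uu'wv'v$. The two colours have exchanged two edges, and the partner is still an undirected Hamilton cycle.

At the end, every strand lies on the same cycle as the spine of the cell where it starts. Consider two consecutive strands of $C_a^*$. The first ends in the cell where the second starts. Before the switching, the cycle containing the first strand continued by internal arcs to the start of some strand in that same cell. So both strands now lie on the cycle containing the spine of that cell. Hence all strands lie on one cycle, and $a$ is a Hamilton cycle. This proves Theorem~\ref{extend}.\hfill$\Box$

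\section{Proof of Theorem~\ref{main}}

Let $\Gamma$ be as in the theorem, and fix a Hamiltonian decomposition. By Proposition~\ref{upper}, only the lower bound needs proof.

\begin{lemma}\label{cells}
There are an $\om\in[e^{\sqrt{\log n}},n^{1/10000}]$, a cell structure, and a union $\Gamma'$ of all but at most $\om^{-300}n$ cycles of the decomposition, with the following properties. The internal edges of $\Gamma'$ form an $\om^{-1/2}$-cohesive graph. Each remaining cycle, and each vertex outside $V_0$, has at most $\om^{-300}n$ exceptional edges in $\Gamma'$. Every side has at least $r/3$ vertices.
\end{lemma}

\begin{proof}
Let $w(\eta)$ be the largest number of sides in a cell structure that has at most $\eta n^2$ exceptional edges and at least $r/2$ vertices in each side. Then $w$ is nondecreasing and $1\le w\le2n/r$. Put $\om_j=n^{10^{-4(j+1)}}$. For some $0\le j\le2n/r$ we have $w(\om_j^{-2000})=w(\om_{j+1}^{-2000})$. Put $\om=\om_j$. The bound on $r$ gives $\om\ge e^{\sqrt{\log n}}$, and we have $w(\om^{-2000})=w(\om^{-1/5})$.

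Take a structure attaining $w(\om^{-2000})$. We claim that it is $2\om^{-1/2}$-cohesive. Otherwise some pair $(A,B)$ has a violating partition. Let one of its parts consist of $S\subseteq A$ and $T\subseteq B$. If the cell is split, replace it by two split cells, with sides $S,T$ and $A\setminus S,B\setminus T$. If it is plain, replace it by the plain cells $S\cap T$ and $A\setminus(S\cup T)$ and the split cell with sides $S\setminus T,T\setminus S$. Every edge that becomes exceptional crosses the partition. So there are now at most $M=3\om^{-1/2}n^2$ exceptional edges.

Suppose that a new cell has a side with fewer than $r/2$ vertices. Each vertex of the opposite side then meets at least $r/2$ exceptional edges, so that side has at most $4M/r<r/2$ vertices. By the same argument, so does the first side. Move all such cells to $V_0$. This leaves at most $25M\le\om^{-1/5}n^2$ exceptional edges and discards only $O(M/r)=o(n/\log^6n)$ vertices. Therefore both parts of the partition still meet surviving cells, and the number of sides has increased. This contradiction proves the claim.

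Now move to $V_0$ the vertices with more than $\om^{-1000}n$ exceptional edges. There are at most $2\om^{-1000}n$ of them. Afterwards each vertex outside $V_0$ has $O(\om^{-1000}n)$ exceptional edges, and there are $O(\om^{-1000}n^2)$ in total. Delete the $O(\om^{-700}n)$ cycles that contain more than $\om^{-300}n$ of them. These changes remove only $O(\om^{-700}n^2)$ edges from any cut.
\end{proof}

Let $\Gamma'$ be $2k$-regular. Orient its cycles, so that their exceptional edges give $k$ frames. Put $k'=k/\log^3n$, $q=k-k'$ and $n'=n-|V_0|$. By (F1) we have $|V_0|\le\om^{-300}n$.

Fix a subgraph $R$ obtained by keeping each internal edge with probability $k'/k$. We may assume that $R$ is $(4/\om)$-cohesive and has degrees $2k'\pm\psi n$ outside $V_0$. Let $G$ consist of the other internal edges. At least half of the $2^{e(G)}$ orientations of $G$ have all in- and outdegrees $q\pm2\psi n$ outside $V_0$. Fix one of them.

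\medskip\noindent{\bf Many near-factors.}
View the oriented graph as a bipartite graph between $n'$ out-slots and $n'$ in-slots, and put $\Delta=q+20\psi n$. Delete a matching of fewer than $\Delta$ edges so that $\Delta$ divides the number of edges. Every slot now lacks between $18\psi n$ and $23\psi n$ edges for degree $\Delta$. Add $y$ dummy vertices to each part, where $y\Delta$ is the total deficiency of a part. Since $n'\ge1.9\Delta$, we have $23\psi n\le y=\tO(\psi n)$. Dealing out the missing edges to the dummies cyclically gives a simple $\Delta$-regular bipartite graph with $N=n'+y$ vertices in each part.

Remove $q$ perfect matchings $M_1,\dots,M_q$ in succession. At each step the graph is $j$-regular for some $j\ge n^{0.9}$. By the theorem of Egorychev and Falikman \cite{Eg,Fa}, it has at least $(j/e)^N$ perfect matchings.

Let $s=\lceil n^{2/3}\rceil$, and consider a perfect matching whose real arcs form at least $s$ directed cycles. Remove one arc from each of $s$ of these cycles. The matching can be recovered from what remains. By Br\'egman's inequality \cite{Br}, the number of such matchings is at most
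\[
\binom Ns^2(j!)^{(N-s)/j}\le\left(\frac je\right)^N\left(\frac{e^3N^2}{s^2j}\right)^s(ej)^{N/j}\le\frac12\left(\frac je\right)^N.
\]
We use only matchings with fewer than $s$ cycles. The number of sequences $M_1,\dots,M_q$ is then at least
\[
2^{-q}(q!)^Ne^{-qN}\ge2^{-q}(q/e^2)^{qn'}.
\]

\medskip\noindent{\bf Completing them.}
Fix such a sequence, and let $F_a$ be the set of real arcs of $M_a$. For $a=1,\dots,q$ we construct a Hamilton cycle $C_a$ that contains the $a$th frame and has at most $2\theta n$ arcs outside $F_a$ and that frame.

At step $a$, let $D$ be the graph of internal edges that lie in none of $C_1,\dots,C_{a-1},F_a,\dots,F_q$. Its degrees outside $V_0$ are $2k'\pm\tO(\psi n)$. It contains all but $2\theta n^2$ edges of $R$. So $D$ is a $2k'$-host.

Delete from $F_a$ the arcs that meet the frame, and one arc from each cycle. Then delete each remaining arc independently with probability $\theta$, and add the frame. With positive probability we obtain at most $2\theta n$ disjoint paths covering $V$, whose first vertices and last vertices form $\theta$-typical sets in $D$, and with a one-vertex path in each cell. By (F2), (F3) and Lemma~\ref{link}(c), edges of $D$ join these paths into the required cycle $C_a$.

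The graph left after step $q$ is $2k'$-regular, with $k'\ge n/\log^4n$. It contains all but $2\theta n^2$ edges of $R$, and its exceptional edges are the remaining $k'$ frames. Theorem~\ref{extend} decomposes it. Together with the cycles deleted in Lemma~\ref{cells}, this gives a Hamiltonian decomposition of $\Gamma$.

\medskip\noindent{\bf The count.}
We can recover the orientation of $G$ and the sequence $M_1,\dots,M_q$ from the decomposition by specifying three things. These are the order and directions of $C_1,\dots,C_q$, the $O(\theta n)$ arcs in which each $M_a$ differs from $C_a$, and the directions of the $\tO(\psi n^2)$ edges of $G$ that lie in no $F_a$. So each decomposition arises at most $\exp(\tO(\theta n^2))=e^{o(rn)}$ times. Since $e(G)=qn'\pm\tO(\psi n^2)$, we obtain
\[
H(\Gamma)\ge e^{-o(rn)}\left(\frac{2q}{e^2}\right)^{qn'}.
\]
Finally, $2q=(1-O(\log^{-3}n))r$ and $n'=(1-O(\log^{-3}n))n$. The right-hand side is therefore $((1+o(1))r/e^2)^{rn/2}$.\hfill$\Box$

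\section{Proof of Theorem~\ref{rigid}}

Put $k=r/2$. For $L\ge2r$, let $T_L$ be the bipartite graph with vertices $a_i,b_i$ for $1\le i\le L$ and edges $a_ib_{i+j}$ for $0\le j<r$, with indices modulo $L$. We call $j$ the \emph{step} of the edge, and say that the edge \emph{wraps} if $i+j>L$. For $1\le c\le k$, the edges of steps $2c-2$ and $2c-1$ form a Hamilton cycle, which we give colour $c$. It has $f_c=4c-3$ wrapping edges. We shall attach a gadget of $O(r^2)$ vertices that imposes these numbers on every decomposition. This will determine almost all the colours.

\medskip\noindent{\bf The construction.}
Let $m=4k-3$. Our \emph{blocks} are one copy $T$ of $T_L$ and, for $1\le i\le m$, four \emph{small} copies $X_i,P_i,Y_i,Q_i$ of $T_{4r}$. Write $\Gamma_i$ for the union of these four. The total number of vertices is $2L+32rm$, so any even $n\ge70r^2$ can be obtained.

To \emph{splice} colour $c$ along distinct blocks $K_1,\dots,K_p$, choose an original edge $u_hv_h$ of colour $c$ in each $K_h$, with $u_h$ an $a$-vertex. Replace these edges by the edges $u_hv_{h+1}$, with indices modulo $p$. If the chosen edges lie on different cycles of colour $c$, this merges those cycles. For each colour $c$ we splice:
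\begin{itemize}
\item along $X_i,P_i,Y_i,Q_i$, for every $i$;
\item along $Y_1,Y_m,Y_{m-1},\dots,Y_{f_c+1}$, if $c<k$, calling the new edges \emph{wires};
\item along $T,X_i$, for each $i\le f_c$, each time using a different wrapping edge of $T$.
\end{itemize}
A small block takes part in at most two splices of each colour. So we can greedily make all its chosen edges vertex-disjoint, and the resulting $r$-regular graph $\Gamma$ is simple. Each splice merges different cycles, and each colour ends up as a Hamilton cycle. Thus $H(\Gamma)\ge1$.

\medskip\noindent{\bf The gadget fixes the crossing numbers.}
Consider any Hamiltonian decomposition of $\Gamma$, and regard its cycles as colours. Direct every edge from its $a$-end to its $b$-end. If a vertex set contains equally many $a$-vertices and $b$-vertices, then each colour has as many edges entering it as leaving it. If the set is nonempty and proper, this number is positive.

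Exactly $k$ edges leave $P_i$. So each colour enters and leaves $P_i$ exactly once, and the same holds for $Q_i$. It follows that each colour $c$ has the same number $e_i(c)$ of edges from $T$ to $X_i$ as from $X_i$ to $T$. It also has as many wires entering $Y_i$ as leaving it. By construction, $\sum_ce_i(c)=|\{c:f_c\ge i\}|$.

For $i\ge2$, exactly $k$ edges leave $\Gamma_i$, one of each colour. So either $e_i(c)=1$ and $c$ has no wire at $Y_i$, or $e_i(c)=0$ and it has one entering and one leaving. For $2\le i<m$, all wires entering $Y_i$ come from $Y_{i+1}$. Hence $e_i(c)=0$ implies $e_{i+1}(c)=0$.

Next, colour $c$ can leave the union of $\Gamma_1$ and those $\Gamma_i$ with $e_i(c)=0$ only by an edge between $X_1$ and $T$. So $e_1(c)\ge1$ for all $c$, and therefore $e_1(c)=1$.

The sets $\{c:e_i(c)=1\}$ are thus nested, and they have the same sizes as in the construction. After renaming the colours, colour $c$ has exactly $f_c$ edges from the small blocks into $T$. These edges all end at vertices $b_i$ with $i<r$.

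\medskip\noindent{\bf The crossing numbers fix the colouring.}
Let $r\le p\le L-r$, and consider the set $\{a_i,b_i:i\le p\}$ in $T$. Colour $c$ has $f_c$ edges entering this set. So it has exactly $4c-3$ edges $a_ib_{i+j}$ with $i\le p<i+j$.

Let $I_c$ be the set of indices $i$ with $(k-c+2)r\le i\le L-(k-c+2)r$. We show by downward induction on $c$ that colour $c$ uses the steps $2c-2$ and $2c-1$ at $a_i$, for every $i\in I_c$. Suppose that $c\ge2$, and take $p=i+2c-3$. By induction, colour $c$ uses only steps at most $2c-1$ at $a_{p-r+1},\dots,a_p$. Among the edges counted above, it therefore has at most one at $a_{i-1}$, at most two at each of $a_i,\dots,a_p$, and no others. These bounds add up to $4c-3$, so all of them are attained. Both edges at $a_i$ thus have step at least $2c-2$, as required. For $c=1$, only the steps $0$ and $1$ remain.

All but $O(r^2)$ of the $a$-vertices of $\Gamma$ are vertices $a_i$ of $T$ with $i\in I_1$. So the colours of all but $O(r^3)$ edges are determined, and $H(\Gamma)\le k^{O(r^3)}$.\hfill$\Box$

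\section{Concluding remarks and open questions}

\begin{itemize}
\item Does the dichotomy of Theorem~\ref{main} hold for all $r\ge n^{1/2+\varepsilon}$? Theorem~\ref{rigid} shows that the exponent $1/2$ could not be lowered. The bound $n/\log\log n$ comes from Lemma~\ref{cells}, where we search through up to $2n/r$ scales for a polynomial gap between the small and the large cuts.

\item Suppose that $r\ge100n/\log\log n+1$ is odd and that $\Gamma$ splits into Hamilton cycles and one perfect matching. Then the number of such decompositions is $((1+o(1))r/e^2)^{rn/2}$. For the lower bound, remove the matching and apply Theorem~\ref{main}. For the upper bound, note that there are at most $r^{n/2}$ perfect matchings.

\item The idea behind Theorem~\ref{rigid} also applies to single cycles, for any $r\ge3$. In $T_L$, replace each of the $2r-3$ wrapping edges of step $r-2$ or $r-1$ by a passage through its own copy of $K_{r+1}$ minus an edge. Every Hamilton cycle uses all these passages. It then crosses each position of $T_L$ at least $2r-3$ times, which forces it to use only these two steps. We obtain infinitely many $r$-regular graphs with exactly $((r-1)!)^{2r-3}$ Hamilton cycles. See \cite{GJLSZ} for earlier work on regular graphs with few Hamilton cycles.

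\item Our switches reverse a short path, so the proof is specific to undirected graphs. Does the analogue of Theorem~\ref{main} hold for dense regular digraphs?
\end{itemize}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{sample}]
We work in the bipartite graph $D(A,B)$, and replace $X$ by $X\cap A$ and $Y$ by $Y\cap B$. Put $\sigma=\max(|S|,|T|)$ and $d'=(1+g)\mu d$. By typicality, no vertex has more than $d'$ neighbours in $X$ or in $Y$. Suppose that $e(S,T)>(1-g)\mu d\sigma$. Then $e(S,T)\ge(1-2g)d'\sigma$. Hence $|S|,|T|\ge(1-2g)\sigma$ and $\sigma\ge\mu d/2$.

Define functions with values in $[0,1]$ by
\[
h(x)=|N(x)\cap T|/d'\quad(x\in A),\qquad f(y)=|N(y)\cap S|/d'\quad(y\in B).
\]
Both $\sum_Ah$ and $\sum_Bf$ equal $(1\pm\tO(g))\sigma/\mu$. Let $\Phi(A',B')$ be the sum of $h(x)f(y)$ over the edges $xy$ between $A'\subseteq A$ and $B'\subseteq B$. The sums $\sum_S(1-h)$ and $\sum_T(1-f)$ are at most $2g\sigma$, so
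\[
\Phi(X,Y)\ge\Phi(S,T)\ge e(S,T)-4g\sigma d'\ge(1-6g)d'\sigma.
\]
Now observe that
\begin{align*}
\Phi(X,B')&=\frac1{d'}\sum_{x\in X}h(x)\sum_{u\in S}|N(x)\cap N(u)\cap B'|,\\
\Phi(A',B)&=\frac1{d'}\sum_{y\in B}f(y)\sum_{v\in T}|N(y)\cap N(v)\cap A'|.
\end{align*}
By typicality of $Y$ and of $X$, these identities give
\[
\Phi(X,Y)=\mu\Phi(X,B)\pm\tO(\om^{-3}\mu^2n^2),\qquad\Phi(X,B)=\mu\Phi(A,B)\pm\tO(\om^{-3}\mu n^2).
\]
Therefore $\Phi(A,B)\ge d\sigma/\mu-\tO(gn^2)$.

Form a random set $W$ by taking each $x\in A$ with probability $h(x)$ and each $y\in B$ with probability $f(y)$, independently. The expected number of edges with exactly one end in $W$ is
\[
\sum_{xy\in D(A,B)}\bigl(h(x)+f(y)\bigr)-2\Phi(A,B)=\tO(gn^2).
\]
With high probability $|W|=(2+o(1))\sigma/\mu$, which lies between $0.9d$ and $(4/3+o(1))|A|$. Then $W$ and its complement both have at least $d/2\ge n/\log^6n$ vertices. By Markov's inequality, some such partition is crossed by only $\tO(\om^{-2}n^2)$ edges. This contradicts the assumption that $D$ is $(1/\om)$-cohesive.
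\end{proof}

\end{document}
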